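\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[top=1in,bottom=1in,a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\title[Ordinary primes and the semisimple Mumford--Tate conjecture]{Ordinary Primes and the Semisimple Mumford--Tate Conjecture for Hyper-K\"ahler Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\Hg}{\mathbf{Hg}}
\newcommand{\MTC}{\mathrm{MTC}}
\newcommand{\et}{\textup{\'et}}
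\newcommand{\tF}{\widetilde{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem*{MainConj}{Conjecture}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
Tang and Zou proved that the Mumford--Tate group of a hyper-K\"ahler variety is the unique Levi factor of its connected $\ell$-adic monodromy group. We give a short proof of this theorem in full generality. It uses neither Pink's theory of weak Hodge cocharacters nor motives nor moduli of hyper-K\"ahler varieties. At a prime that is ordinary in degree two, the part of Frobenius determined by $\rH^2$ already attains equality in Mazur's inequality, and this forces the remaining part to be quasi-unipotent. The same computation shows that such a prime is ordinary in every degree.
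\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over a finitely generated field $K$, with a chosen embedding $K\hookrightarrow\CC$. Two algebraic groups act on its cohomology in degree $i$. One is the Mumford--Tate group $\MT_i(X_\CC)$ of the Hodge structure $\rH^i(X_\CC,\QQ)$. The other is the Zariski closure $\bG_{\ell,i}(X)$ of the image of the Galois group in $\GL(\rH^i_{\et}(X_{\overline K},\QQ_\ell))$. The following conjecture goes back to \cite{Mum66}.

\begin{MainConj}[$\MTC_i$]
Under the comparison between Betti and \'etale cohomology, $\bG_{\ell,i}(X)^\circ=\MT_i(X_\CC)_{\QQ_\ell}$ for all primes $\ell$.
\end{MainConj}

We omit the index $i$ for the groups of total cohomology, and use the index $+$ for even cohomology.

\subsection{Hyper-K\"ahler varieties and earlier work}
We call $X$ \emph{hyper-K\"ahler} if $X_{\overline K}$ is connected and simply connected and $\rH^0(X,\Omega^2_{X/K})$ is spanned by a nondegenerate $2$-form. Such a variety has even dimension, $h^{2,0}=1$ and $b_2\geq3$.

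Tankeev \cite{Tan} proved $(\MTC_2)$ for K3 surfaces, and Andr\'e \cite{And96} proved it for hyper-K\"ahler varieties with $b_2\geq4$. For the four known deformation types, the higher degrees were treated by Floccari \cite{Flo22}, Soldatenkov \cite{Sol22} and Floccari--Fu--Zhang \cite{FFZ21}. The general case was settled in two steps. Tang and Zou \cite{TZ26} proved the conjecture up to a unipotent radical. Ito and Zou \cite{IZ26} then took that theorem as input and showed that the radical vanishes.

\subsection{The semisimple Mumford--Tate conjecture}
The purpose of this paper is to give a simpler proof of the theorem of Tang and Zou \cite[Proposition~5.2.2, Corollary~5.2.3 and Theorem~5.4.1]{TZ26}.

\begin{mainthm}[Theorem~\ref{thm:Levi}]\label{main:Levi}
Let $X$ be a hyper-K\"ahler variety over a finitely generated field $K$ of characteristic zero. For any embedding $K\hookrightarrow\CC$ and any prime $\ell$, the group $\MT(X_\CC)_{\QQ_\ell}$ is the unique Levi subgroup of $\bG_\ell(X)^\circ$, and it is a direct factor. For each $0\leq i\leq2\dim X$, its image $\MT_i(X_\CC)_{\QQ_\ell}$ is the unique Levi subgroup of $\bG_{\ell,i}(X)^\circ$.
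\end{mainthm}

These are equalities of subgroups of the general linear group of cohomology. They therefore also hold inside the motivic Galois group, where \cite{TZ26} states them. The rank theorem \cite[Theorem~4.6.2]{TZ26}, an intermediate step there, is here a corollary.

\begin{mainthm}[Corollary~\ref{cor:rank}]\label{main:rank}
The groups $\bG_\ell(X)$, $\bG_{\ell,+}(X)$ and $\bG_{\ell,2}(X)$ have the same rank.
\end{mainthm}

\subsection{Applications}
The argument of Ito and Zou takes one paragraph. We reproduce it in \S\ref{ss:semisimple}, so that the paper contains a complete deduction of $(\MTC_i)$, for all $i$, from Andr\'e's theorem.

Our method also extends the theorem of Bogomolov and Zarhin on K3 surfaces \cite{BZ09} to higher dimension, in the following form.

\begin{mainthm}[Theorem~\ref{thm:ordinary}]\label{main:ordinary}
Let $X$ be a hyper-K\"ahler variety over a number field. After a finite extension of the field, there is a set of places of density one at which $X$ has good reduction and the Newton and Hodge polygons agree in every degree.
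\end{mainthm}

\subsection{Strategy of proof}
We work with one prime $\ell$ and with individual Frobenius elements.

\subsubsection{Splitting off degree two}
By $(\MTC_2)$, a Frobenius element at a prime $p$, normalized to have weight zero, is a product $sc$. Here $s$ lies both in the Mumford--Tate group and in the semisimple group $\bS$ of Looijenga--Lunts--Verbitsky (LLV), while $c$ is trivial on $\rH^2$ and commutes with $\bS$. The problem is to control $c$.

\subsubsection{Ordinary primes}
Write $\|g\|^2$ for the sum of the squares of the $p$-adic valuations of the eigenvalues of $g$, and $\kappa$ for the corresponding sum over the normalized Hodge slopes. If $p$ is ordinary for $\rH^2$, then
\[
 \kappa+\|c\|^2=\|s\|^2+\|c\|^2=\|sc\|^2\leq\kappa .
\]
The first equality comes from ordinarity, the second holds because $\bS$ has no nontrivial characters, and the inequality is Mazur's. So the eigenvalues of $c$ are units at $p$, and Kronecker's theorem shows that they are roots of unity.

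\subsubsection{From Frobenius elements to the Levi factor}
Ordinary Frobenius elements are Zariski dense. Hence the monodromy group is unipotent modulo the Mumford--Tate group, and Theorem~\ref{main:Levi} follows by counting dimensions.

\subsubsection{Comparison with the earlier proof}
Three inputs are shared with \cite{TZ26}: the theorem in degree two, the structure of the LLV algebra, and Serre's specialization lemma. Over number fields, \cite{TZ26} applies Pink's generation theorem \cite[Theorem~3.18]{Pin98} to a sum of cohomology groups with multiplicities chosen to separate the degrees. That theorem rests on maximal Frobenius tori, on comparing different primes $\ell$, and on the theory of crystalline representations. We replace it by the classical facts (F1)--(F3) of \S\ref{sss:Frob}. To reach finitely generated fields, \cite{TZ26} uses moduli spaces, special subvarieties of Shimura varieties, geometric monodromy, Zarhin's description of Hodge groups and Mostow's theorem, with a separate descent when $b_2=3$. None of this is needed here, since one specialization at the outset supplies the Frobenius elements.

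Several ideas are borrowed. Playing the LLV algebra against its centralizer is an idea from \cite{Flo22,FFZ21}. Killing the centralizing part by orthogonality and a sum of squares is due to Tang and Zou, who do this for Pink's cocharacters \cite[Lemma~3.4.1 and Proposition~4.4.4]{TZ26}. Detecting ordinary primes by a trace is the method of Katz and Ogus \cite{Ogu82}, used for K3 surfaces in \cite{JR01,BZ09}. Controlling Frobenius by the valuations of its eigenvalues is the principle behind Serre's Frobenius tori \cite{SerRibet}. What we add is that at an ordinary prime Mazur's inequality points in the right direction for the sum of squares to be applied to Frobenius itself.

\subsection*{Outline}
Section~\ref{sec:arith} recalls the arithmetic input. Section~\ref{sec:LLV} recalls the LLV group and proves two lemmas of linear algebra. Theorems~\ref{main:Levi} and~\ref{main:rank} are proved in Section~\ref{sec:proof}, and the applications in Section~\ref{sec:app}.

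\subsection*{Notation}
\begin{itemize}
\item[--] We fix a hyper-K\"ahler variety $X/K$ of dimension $2n$, an embedding $K\hookrightarrow\CC$ and a prime $\ell$. The absolute Galois group of a field $k$ is $G_k$.
\item[--] We put $V^i=\rH^i(X_\CC,\QQ)$ and $V=\bigoplus_iV^i$, and identify $V_\ell=V\otimes\QQ_\ell$ with \'etale cohomology. Restriction to degree $i$ is denoted by $\pi_i$.
\item[--] We fix an abstract field embedding $\QQ_\ell\hookrightarrow\CC$. Groups over $\QQ_\ell$ then have complex points, and all eigenvalues are complex numbers. Eigenvalues and weights are counted with multiplicity.
\end{itemize}

\section{Monodromy groups and Frobenius elements}\label{sec:arith}
This section collects known results in the form in which we use them.

\subsection{The two groups and specialization}
\subsubsection{}
A finite extension of $K$ does not change $\bG_\ell(X)^\circ$, so we assume that $\bG_\ell(X)$ is connected. Put
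\[
 \bG=\bG_\ell(X),\qquad \bM=\MT(X_\CC)_{\QQ_\ell},\qquad
 \bG_i=\pi_i(\bG),\qquad \bM_i=\pi_i(\bM).
\]
Then $\bG_i$ and $\bM_i$ are the two groups in $(\MTC_i)$. Both $\bG$ and $\bM$ act by automorphisms of the graded algebra $V_\ell$, and $\bM$ is connected and reductive.

Let $\omega(z)$ and $\theta(z)$ act on $\rH^{a,b}(X_\CC)$ by $z^{a+b}$ and $z^{a-b}$, respectively. The Hodge group $\Hg$ is the smallest $\QQ$-subgroup of $\GL(V)$ whose complex points contain $\theta(\CC^\times)$, and $\MT(X_\CC)=\omega(\GG_m)\cdot\Hg$.

Fix an ample line bundle on $X$, with class $\eta\in V^2$. The group $\bG$ acts on $\QQ_\ell\eta$ by a character $\chi$, which induces the inverse cyclotomic character of $G_K$.

\subsubsection{}\label{sss:spec}
Let $\Gamma\subseteq\bG(\QQ_\ell)$ be the image of $G_K$. Spread out $X$ and its line bundle to a smooth projective family over a smooth variety $B/\QQ$ with function field $K$. Serre's specialization lemma, a consequence of Hilbert irreducibility, says that for any continuous representation $\pi_1^{\et}(B)\to\GL_N(\QQ_\ell)$ there is a closed point of $B$ whose Galois group has the same image \cite{SerRibet}, \cite[\S10.6]{SerMW}. The fiber at such a point is a polarized smooth projective variety $Y$ over a number field $k$. It has the same Hodge numbers as $X$, and there is a graded identification
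\[
 \rH^\bullet_{\et}(Y_{\overline k},\QQ_\ell)=V_\ell
\]
under which the polarization has class $\eta$ and $G_k$ has image $\Gamma$. If $K$ is a number field, we take $Y=X$. The Mumford--Tate group of $Y$ will play no role.

\subsection{Eigenvalues of Frobenius}
\subsubsection{}\label{sss:Frob}
Call a place $v$ of $k$ \emph{good} if $k_v=\QQ_p$ for a prime $p\neq\ell$ and $Y$ has a smooth projective model over $\ZZ_p$ with torsion-free Hodge cohomology. Almost all places of degree one are good, so the good places have density one. A \emph{Frobenius element} is the image $F\in\Gamma$ of any geometric Frobenius at a good place, and $p$ always denotes the corresponding prime. Note that $\chi(F)=p$. We use three facts.
\begin{itemize}
\item[(F1)] (Chebotarev.) Frobenius elements are dense in $\Gamma$, hence Zariski dense in $\bG$.
\item[(F2)] (Deligne \cite[Th\'eor\`eme~1.6]{Del74}.) The characteristic polynomial of $\pi_i(F)$ has integer coefficients, and each complex root $\alpha$ satisfies $\alpha\overline\alpha=p^i$. In particular, $\alpha$ is a unit away from $p$.
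\item[(F3)] (Mazur \cite{Maz73}, \cite[Theorem~8.39]{BO78}.) The $p$-adic Newton polygon of $\pi_i(F)$ lies on or above the Hodge polygon, which has slope $a$ with multiplicity $h^{a,i-a}$. The two polygons have the same endpoints.
\end{itemize}
Mazur's theorem concerns the crystalline Frobenius, which has the same characteristic polynomial as $\pi_i(F)$ by \cite[Theorem~1]{KM74}.

\begin{notation}
For a group homomorphism $\nu\colon\CC^\times\to\RR$ and an invertible operator $g$ with eigenvalues $\alpha_1,\dots,\alpha_N$, put
\[
 \|g\|_\nu^2=\sum_j\nu(\alpha_j)^2 .
\]
We call $\nu$ \emph{$p$-adic} if its restriction to $\overline\QQ^\times$ is a valuation with $\nu(p)=1$. Put
\[
 \tF=\omega(p^{-1/2})F,\qquad
 \kappa_i=\sum_{a+b=i}h^{a,b}\Bigl(\frac{a-b}2\Bigr)^2,\qquad
 \kappa=\sum_i\kappa_i .
\]
In particular, $\kappa_2=2$.
\end{notation}

\begin{lemma}\label{lem:Mazur}
If $F$ is a Frobenius element and $\nu$ is $p$-adic, then $\|\pi_i(\tF)\|^2_\nu\leq\kappa_i$. Equality holds only if the Newton and Hodge polygons agree in degree $i$.
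\end{lemma}
\begin{proof}
Let $x_1\leq x_2\leq\cdots$ be the Newton slopes and $y_1\leq y_2\leq\cdots$ the Hodge slopes, both shifted by $-i/2$. By (F3), the partial sums $D_m=\sum_{j\leq m}(x_j-y_j)$ are nonnegative and $D_{b_i}=0$. Summation by parts gives
\[
 \kappa_i-\|\pi_i(\tF)\|_\nu^2=\sum_j(y_j^2-x_j^2)
 =\sum_j(y_j-x_j)^2+2\sum_{m<b_i}D_m(x_{m+1}-x_m),
\]
and every term on the right is nonnegative.
\end{proof}

\subsection{The conjecture in degree two}
Let $\bG'$ be the image of $\bG$ under $g\mapsto\chi(g)^{-1}\pi_2(g)$, and let $\bM'=\pi_2(\Hg)_{\QQ_\ell}$. These are the monodromy group and the Mumford--Tate group of the Tate twist $V^2(1)$.

\begin{theorem}[Tankeev, Andr\'e]\label{thm:deg2}
One has $\bG'=\bM'$ and $\bG_2=\bM_2$.
\end{theorem}
\begin{proof}
For $b_2\geq4$, the first equality is \cite[Theorem~1.6.1]{And96}. For $b_2=3$ we argue as in \cite[\S2.4]{TZ26}. Both groups are connected, fix $\eta$, and preserve the nondegenerate form $\int xy\,\eta^{2n-2}$. They therefore lie in the one-dimensional torus $\SO(\eta^\perp)$, and it suffices to see that they are nontrivial. For $\bM'$ this holds because $h^{2,0}\neq0$. If $\bG'$ were trivial, $G_k$ would act on $V^2_\ell$ by scalars, whereas this representation has three distinct Hodge--Tate weights \cite{Fal88}.

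Since $\bM_2=\GG_m\cdot\bM'$, the second equality follows once $\bG_2$ contains the scalars. If it did not, $\bG_2\to\bG'$ would have finite kernel, and some $\chi^N$ with $N\geq1$ would factor through $\bG'$. For a Frobenius element $F$, the number $p^N=\chi(F)^N$ would then be a product of integer powers of the eigenvalues of $p^{-1}\pi_2(F)$. These have absolute value $1$ by (F2), a contradiction.
\end{proof}

\section{The LLV representation}\label{sec:LLV}
This section uses only the cohomology algebra of $X_\CC$ and its Hodge structure.

\subsection{The LLV group and its centralizer}
\subsubsection{}
Let $H$ act on $V^i$ by $i-2n$. If $x\in V^2$ satisfies hard Lefschetz and $L_x$ is cup product with $x$, there is a unique operator $\Lambda_x$ such that $(L_x,H,\Lambda_x)$ is an $\mathfrak{sl}_2$-triple. The LLV algebra $\fg\subseteq\mathfrak{gl}(V)$ is generated by all these triples. Let $\overline\fg$ be the derived algebra of its degree-preserving part, and let $q$ be the Beauville--Bogomolov form on $V^2$.

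\begin{theorem}[{\cite{Ver96}, \cite[(4.5)]{LL97}; see also \cite[\S2]{GKLR22}}]\label{thm:LLV}
Restriction to $V^2$ is an isomorphism $\overline\fg\to\mathfrak{so}(V^2,q)$. The operator acting on $\rH^{a,b}(X_\CC)$ by $a-b$ belongs to $\overline\fg_\CC$.
\end{theorem}

As $b_2\geq3$, the algebra $\overline\fg$ is semisimple. It is thus the Lie algebra of a connected semisimple $\QQ$-subgroup $\bS\subseteq\GL(V)$. The theorem says that $\pi_2\colon\bS\to\SO(V^2,q)$ is an isogeny and that $\Hg\subseteq\bS$. Since $\SO(V^2,q)$ contains only finitely many scalars, $\pi_2$ has finite kernel on $\omega(\GG_m)\cdot\bS$. Hence
\begin{equation}\label{eq:isogeny}
 \pi_2\colon\bM\longrightarrow\bM_2\quad\text{is an isogeny.}
\end{equation}

Let $C$ be the group of graded algebra automorphisms of $V_\CC$ that are the identity on $V^2_\CC$. The next observation is that of \cite[Lemma~6.8]{FFZ21} and \cite[Lemma~3.3.2]{TZ26}.

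\begin{lemma}\label{lem:commute}
The group $C$ commutes with $\bS(\CC)$ and with $\bM(\CC)$.
\end{lemma}
\begin{proof}
An element of $C$ commutes with $H$ and with each $L_x$, hence by uniqueness with each $\Lambda_x$. It therefore commutes with $\fg$, and so with $\bS(\CC)$. Being graded, it also commutes with $\omega(\CC^\times)$.
\end{proof}

\subsection{Two identities for eigenvalues}
Let $\nu\colon\CC^\times\to\RR$ be any homomorphism.

\begin{lemma}\label{lem:Pythagoras}
For $s\in\bS(\CC)$ and $c\in C$, one has $\|sc\|^2_\nu=\|s\|^2_\nu+\|c\|^2_\nu$.
\end{lemma}
\begin{proof}
Let $W\subseteq V_\CC$ be the generalized eigenspace of $c$ for an eigenvalue $\gamma$. It is stable under $\bS(\CC)$ by Lemma~\ref{lem:commute}. Let $\beta_1,\dots,\beta_d$ be the eigenvalues of $s$ on $W$, so that those of $sc$ are the $\beta_j\gamma$. A connected semisimple group has no nontrivial characters. Thus $\det(s|_W)=1$, which gives $\sum_j\nu(\beta_j)=0$ and
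\[
 \sum_j\nu(\beta_j\gamma)^2=\sum_j\nu(\beta_j)^2+d\,\nu(\gamma)^2 .
\]
Now sum over $\gamma$.
\end{proof}

\begin{lemma}\label{lem:length}
Let $s\in\bS(\CC)$. If $\nu$ takes the values $1,-1,0,\dots,0$ on the eigenvalues of $\pi_2(s)$, then $\|s\|_\nu^2=\kappa$.
\end{lemma}
\begin{proof}
Choose a maximal torus $\bT\subseteq\bS_\CC$ containing the image of $\theta$. Replacing $s$ by a conjugate of its semisimple part, we may assume that $s\in\bT(\CC)$. Because $\bS\to\SO(V^2,q)$ is an isogeny, the nonzero weights of $\bT$ on $V^2_\CC$ are $\pm\epsilon_1,\dots,\pm\epsilon_r$ for a basis $\epsilon_1,\dots,\epsilon_r$ of $X^*(\bT)_\QQ$, and the Weyl group contains all permutations of this basis. Let $\lambda_j$ denote the $j$-th coordinate of a weight $\lambda$. The weights of $V_\CC$ are invariant under the Weyl group, so the sum $\sum_\lambda\lambda_j^2$ over these weights does not depend on $j$.

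The linear forms $\lambda\mapsto\nu(\lambda(s))$ and $\lambda\mapsto\frac12\langle\lambda,\theta\rangle$ both take the values $1,-1,0,\dots,0$ on the weights of $V^2_\CC$, the second because $h^{2,0}=1$. Each is therefore of the form $\lambda\mapsto\pm\lambda_j$ for some $j$. So their squares have the same sum over the weights of $V_\CC$. These two sums are $\|s\|^2_\nu$ and $\kappa$.
\end{proof}

\section{The semisimple Mumford--Tate conjecture}\label{sec:proof}
We first treat a single ordinary Frobenius element, then pass to the whole monodromy group, and finally identify the Levi factor.

\subsection{Ordinary Frobenius elements}
\subsubsection{}
Let $g\in\bG(\CC)$, and let $z$ be a square root of $\chi(g)$. By Theorem~\ref{thm:deg2}, there is an $s\in\Hg(\CC)$ with $\pi_2(s)=\chi(g)^{-1}\pi_2(g)$. Since $g$, $\omega(z)$ and $s$ are graded algebra automorphisms, we can write
\begin{equation}\label{eq:factor}
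 g=\omega(z)\,s\,c,\qquad s\in\Hg(\CC)\subseteq\bS(\CC),\quad c\in C .
\end{equation}
For a Frobenius element $F$ we take $z=p^{1/2}$, and this reads $\tF=sc$.

\begin{definition}
A Frobenius element $F$ is \emph{ordinary} if the integer $\Tr\pi_2(F)$ is not divisible by $p$.
\end{definition}

\begin{prop}\label{prop:key}
Let $F$ be ordinary, and write $\tF=sc$ as above. Then every eigenvalue of $c$ is a root of unity.
\end{prop}
\begin{proof}
The eigenvalues of $\pi_2(s)=p^{-1}\pi_2(F)$ are algebraic numbers. So are those of $s$, since $\pi_2$ is an isogeny on $\bS$, and hence so are those of $c=s^{-1}\tF$. By Kronecker's theorem, it suffices to show that the eigenvalues of $c$ have absolute value $1$ at every place of $\overline\QQ$. Fix a place, and extend $-\log|\cdot|$ from $\overline\QQ^\times$ to a homomorphism $\nu\colon\CC^\times\to\RR$, which is possible because $\RR$ is divisible. We must show that $\|c\|^2_\nu=0$.

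Suppose that the place is archimedean or lies above a prime other than $p$. Then $\|\tF\|^2_\nu=0$ by (F2), and Lemma~\ref{lem:Pythagoras} gives $\|c\|^2_\nu=0$.

Suppose that it lies above $p$, and scale $\nu$ so that $\nu(p)=1$. The eigenvalues of $\pi_2(F)$ are algebraic integers whose sum is prime to $p$, so one of them has valuation $0$. Thus $\pi_2(s)$ has an eigenvalue of valuation $-1$. Since $\pi_2(s)$ is orthogonal, the inverse is also an eigenvalue, of valuation $1$. Lemma~\ref{lem:Mazur} gives $\|\pi_2(s)\|_\nu^2\leq\kappa_2=2$, so all other eigenvalues of $\pi_2(s)$ have valuation $0$. Applying Lemmas~\ref{lem:length}, \ref{lem:Pythagoras} and~\ref{lem:Mazur} in turn, we get
\begin{equation}\label{eq:key}
 \kappa+\|c\|^2_\nu=\|s\|^2_\nu+\|c\|^2_\nu=\|\tF\|^2_\nu\leq\kappa .
\end{equation}
Hence $\|c\|^2_\nu=0$.
\end{proof}

\subsection{The quotient by the Mumford--Tate group}
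By \eqref{eq:factor} and Lemma~\ref{lem:commute}, the group $\bG$ normalizes $\bM$. We may therefore form the linear algebraic group
\[
 \bQ=\bG\bM/\bM\cong\bG/(\bG\cap\bM)
\]
over $\QQ_\ell$.

\begin{prop}\label{prop:unipotent}
The group $\bQ$ is unipotent.
\end{prop}
\begin{proof}
Choose a faithful representation $W$ of $\bQ$ over $\QQ_\ell$, of dimension $d$. Consider the two regular functions
\[
 f(g)=\chi(g)^{-1}\Tr\pi_2(g),\qquad t(g)=\Tr(g|_W)
\]
on $\bG$. The function $f$ is not constant, because it factors through $\bG_2=\bM_2$ and takes the value $z^2+z^{-2}+b_2-2$ at $\pi_2(\theta(z))$.

Let $F$ be a Frobenius element. If $F$ is not ordinary, then $f(F)$ is an integer, and $|f(F)|\leq b_2$ by (F2). If $F$ is ordinary, then $F=\omega(p^{1/2})sc$ has the same image in $\bQ(\CC)$ as $c$, and a power of $c$ is unipotent by Proposition~\ref{prop:key}. The eigenvalues of $F$ on $W$ are then roots of unity of degree at most $d$ over $\QQ_\ell$. There are only finitely many such roots of unity, so $t(F)$ lies in a finite set independent of $F$.

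By (F1), the irreducible variety $\bG$ is thus covered by finitely many fibers of $f$ and finitely many fibers of $t$. Since $f$ is not constant, $t$ is constant, equal to $t(1)=d$. All powers of an element of $\bQ(\CC)$ therefore have trace $d$ on $W$, and so the element is unipotent.
\end{proof}

\subsection{The canonical Levi factor}

\begin{theorem}\label{thm:Levi}
One has $\bG=\bM\times R_u(\bG)$, and $\bM$ is the unique Levi subgroup of $\bG$. For every $i$, the same holds for $\bM_i$ and $\bG_i$.
\end{theorem}
\begin{proof}
Put $\bN=\bG\cap\bM$. The group $\bG_2/\pi_2(\bN)$ is a quotient of the unipotent group $\bQ$ and of the connected reductive group $\bG_2=\bM_2$, so it is trivial. By \eqref{eq:isogeny}, it follows that $\dim\bN\geq\dim\bM_2=\dim\bM$. As $\bM$ is connected, $\bN=\bM$. Thus $\bM$ is a connected reductive normal subgroup of $\bG$ with unipotent quotient.

Let $\bU=R_u(\bG)$ be the unipotent radical. The intersection $\bM\cap\bU$ is a normal unipotent subgroup of $\bM$, so it is trivial. The quotient $\bG/\bM\bU$ is both reductive and unipotent, so it is trivial too. Hence $\bG=\bM\times\bU$. Any Levi subgroup of $\bG$ has trivial image in the unipotent group $\bG/\bM$. It is therefore contained in $\bM$, and so equal to $\bM$.

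Finally, $\bM_i$ is a connected reductive normal subgroup of $\bG_i$, and $\bG_i/\bM_i$ is a quotient of $\bG/\bM$. So the previous paragraph applies to $\bM_i\subseteq\bG_i$ as well.
\end{proof}

\begin{cor}\label{cor:rank}
One has $\rk\bG_\ell(X)=\rk\bG_{\ell,+}(X)=\rk\bG_{\ell,2}(X)$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:Levi}, \eqref{eq:isogeny} and Theorem~\ref{thm:deg2} give $\rk\bG=\rk\bM=\rk\bM_2=\rk\bG_2$. The group $\bG_{\ell,+}(X)$ is a quotient of $\bG$ and surjects onto $\bG_2$, so it has the same rank.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Semisimplicity (after Ito--Zou)}\label{ss:semisimple}
The statement and proof in this subsection are those of \cite[\S2]{IZ26}, with Theorem~\ref{thm:Levi} in place of the appeal to \cite{TZ26}.

\begin{theorem}[Ito--Zou]
One has $\bG=\bM$. Consequently $V_\ell$ is a semisimple Galois representation, and $(\MTC_i)$ holds for $X$ in every degree.
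\end{theorem}
\begin{proof}
Otherwise the unipotent group $\bG/\bM$ has a quotient $\GG_a$. With $k$ as in \S\ref{sss:spec}, this gives a nonzero continuous homomorphism $u\colon G_k\to\QQ_\ell$. It cuts out a $\ZZ_\ell$-extension of $k$, and every such extension is unramified away from $\ell$. The representation $\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ comes from an algebraic representation of $\bG$, so it is a subquotient of a sum of tensor products of $V_\ell$ and its dual. By \cite{Fal88} it is Hodge--Tate at each place above $\ell$, and its weights are zero. By Sen's theorem \cite[Corollary~1]{Sen73}, inertia has finite image on a Hodge--Tate representation with all weights zero. Since $\QQ_\ell$ is torsion-free, $u$ is unramified above $\ell$ as well. This contradicts the finiteness of the class group of $k$.
\end{proof}

\subsection{Ordinary reduction in every degree}

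\begin{theorem}\label{thm:ordinary}
Suppose that $K$ is a number field and that $\bG_\ell(X)$ is connected. The good places with ordinary Frobenius element have density one. At each of them, the Newton and Hodge polygons of $X$ agree in every degree.
\end{theorem}
\begin{proof}
If $F$ is ordinary, then equality holds in \eqref{eq:key}. It therefore holds in Lemma~\ref{lem:Mazur} for every $i$, which proves the second assertion.

For the first, let $f$ be the function in the proof of Proposition~\ref{prop:unipotent}. The nonordinary Frobenius elements lie in
\[
 Z=\{g\in\Gamma : f(g)\in\{0,\pm1,\dots,\pm b_2\}\},
\]
a closed analytic subset of the $\ell$-adic Lie group $\Gamma$ that is stable under conjugation. Every coset of an open subgroup of $\Gamma$ is Zariski dense in the connected group $\bG$, and $f$ is not constant. So $Z$ has empty interior, and being analytic it has Haar measure zero. By Chebotarev's theorem, the places with Frobenius in $Z$ have density zero; see \cite[\S4.1]{Ser81}.
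\end{proof}

\end{document}
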